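\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\newcommand{\dgHom}{\mathcal{H}\!om}
\newcommand{\dgEnd}{\mathcal{E}\!nd}
\newcommand{\dmod}[1]{d\text{-}\!\operatorname{mod}#1}
\newcommand{\Dfd}{D_{\mathrm{fd}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
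\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[A short proof of the silting theorem]{A short proof of the silting theorem for extended module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the silting theorem of Liu and Zhou for a $(d+1)$-term silting object $\mathbf{P}$ over a proper $d$-truncated non-positive dg algebra. The equivalence of Brenner-Butler type is the truncated Hom complex out of $\mathbf{P}$, and it is obtained by counting degrees. That the second object $\mathbf{Q}$ is silting is then a formal consequence of the torsion pair. The assertions on the endomorphism algebra of $\mathbf{Q}$ follow because two restriction functors agree up to equivalences. Only the basic theory of derived categories of dg algebras is quoted.
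\end{abstract}

\maketitle

%==================================================%
\section{Introduction}\label{sec:intro}
%==================================================%

The theorem of Brenner and Butler \cite{BB,HR} compares the modules over a finite-dimensional algebra $A$ with those over the endomorphism algebra of a tilting module $T$. Each of the two module categories carries a torsion pair, and the functors $\Hom_A(T,-)$ and $\operatorname{Ext}^1_A(T,-)$ match the four classes crosswise.

Among the silting complexes of \cite{KV}, those with two terms also give rise to torsion pairs \cite{HKM}. Buan and Zhou \cite{BZ} proved a Brenner-Butler theorem for them, in which the second torsion pair comes from a second silting complex. Xie, Yang and Zhang \cite{XYZ} reproved this result by passing through the differential graded (dg) endomorphism algebra.

For silting objects with $d+1$ terms, modules have to be replaced by complexes with cohomology in $d$ consecutive degrees, and torsion pairs by the $s$-torsion pairs of \cite{AET}; see \cite{G,Z,WZ,HZ}. Liu and Zhou \cite{LZ} recently established the whole silting theorem in this setting. The purpose of this paper is to give a simpler proof of their theorem.

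Let $A$ be a proper $d$-truncated non-positive dg algebra. This means that $A^i=0$ for $i>0$, and that $H^*(A)$ is finite-dimensional and vanishes in degrees $\leq-d$. The \emph{$d$-extended module category} $\dmod A$ consists of the objects of $D(A)$ whose cohomology is finite-dimensional and lies in degrees $[-d+1,0]$. Let $\PP$ be a $(d+1)$-term silting object in $\per A$, represented by a $K$-projective dg module. Thus
\[
\PP\in\add A*\add A[1]*\cdots*\add A[d],\qquad \thick\PP=\per A,
\]
and $\Hom_{D(A)}(\PP,\PP[i])=0$ for $i>0$. Write $H^i_\PP(M)=\Hom_{D(A)}(\PP,M[i])$, and put
\begin{align*}
\T(\PP)&=\{M\in\dmod A\mid H^i_\PP(M)=0\text{ for }i>0\},\\
\F(\PP)&=\{M\in\dmod A\mid H^i_\PP(M)=0\text{ for }i\leq0\},\\
\E(\PP)&=\{M\in\Dfd(A)\mid H^i_\PP(M)=0\text{ for }i\notin[-d+1,0]\}.
\end{align*}
The last category is the $d$-extended heart of the $t$-structure defined by $\PP$, denoted by $\Dfd(\PP)^{[-d+1,0]}$ in \cite{LZ}. Using canonical truncations, set
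\[
\tau=\sigma^{\geq-d+1}\sigma^{\leq0},\qquad \Gamma=\sigma^{\leq0}\dgEnd_A(\PP),\qquad B=\sigma^{\geq-d+1}\Gamma=\tau\dgEnd_A(\PP).
\]

The following is \cite[Theorem~1.1]{LZ}, with an explicit choice of the equivalence in (1). Its five parts are proved in Theorem~\ref{thm:heart}, Corollary~\ref{cor:BB}, and Theorems~\ref{thm:Q}, \ref{thm:qis} and~\ref{thm:res}, respectively.

\begin{theorem}[Liu-Zhou]\label{thm:main}
For $A$, $\PP$, $\Gamma$ and $B$ as above, the following hold.
\begin{enumerate}
\item The functor $\Theta_\PP=\tau\dgHom_A(\PP,-)$ is an equivalence $\E(\PP)\to\dmod B$. For $M,N\in\E(\PP)$ and $i\leq1$, there are natural isomorphisms
\[
\Hom_{D(A)}(M,N[i])\cong\Hom_{D(B)}(\Theta_\PP M,(\Theta_\PP N)[i]).
\]
A sequence $N\to L\to M\to N[1]$ with $L,M,N\in\E(\PP)$ is a triangle in $D(A)$ exactly when the corresponding sequence is a triangle in $D(B)$.
\item The essential images $\X(\PP)=\Theta_\PP(\F(\PP)[d])$ and $\Y(\PP)=\Theta_\PP(\T(\PP))$ form an $s$-torsion pair in $\dmod B$. Moreover, $\T(\PP)\simeq\Y(\PP)$ and $\F(\PP)\simeq\X(\PP)$.
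\item The object $\QQ=\RHom_A(\PP,A[d])\Lotimes_\Gamma B$ of $\per B$ is $(d+1)$-term silting, and $(\T(\QQ),\F(\QQ))=(\X(\PP),\Y(\PP))$.
\item Represent $\QQ$ by a $K$-projective dg $A$-$B$-bimodule, and put $C=\tau\dgEnd_B(\QQ)$. The left action of $A$ defines a dg algebra homomorphism $\vartheta\colon A\to C$. It is a quasi-isomorphism precisely when $\Hom_{D(A)}(\PP,\PP[i])=0$ for all $i\leq-d$.
\item Restriction along $\vartheta$ gives equivalences $\X(\QQ)\to\T(\PP)$ and $\Y(\QQ)\to\F(\PP)$.
\end{enumerate}
\end{theorem}

As in \cite{XYZ,LZ}, we identify $D(A)$ with $D(\Gamma)$ and study the projection $p\colon\Gamma\to B$. Three observations shorten the rest of the argument.

First, a dg $\Gamma$-module whose components lie in degrees $[-d+1,0]$ is already a dg $B$-module. So truncation itself inverts the restriction functor $p_*\colon\dmod B\to\dmod\Gamma$. That $p_*$ is an equivalence was noted by Mochizuki \cite[Remark~1.10]{M}. There and in \cite[Proposition~2.1]{LZ}, the inverse is built from the right adjoint $\RHom_\Gamma(B,-)$, and the proof in \cite{LZ} analyses the unit and counit of this adjunction. We do not need that adjoint.

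Second, one can identify $(\T(\QQ),\F(\QQ))$ with $(\X(\PP),\Y(\PP))$ before knowing that $\QQ$ is silting. The positive self-extensions of $\QQ$ then vanish because this is a torsion pair, an idea that goes back to \cite{HKM} for $d=1$. This replaces the estimate of a derived tensor product in \cite[Proposition~4.4]{LZ}. It also means that only one torsion pair has to be constructed, and canonical truncation provides it. The results of \cite{Z,WZ,HZ} on which \cite{LZ} relies are not used.

Third, $p_*$ agrees, up to equivalences, with restriction along $A\to\sigma^{\leq0}\dgEnd_B(\QQ)$; see \eqref{eq:key}. Both directions of (4) are read off from this. Part (5) is immediate, since truncation commutes with restriction.

Section~\ref{sec:pre} lists the facts we quote and proves the first observation. The torsion pair is constructed in Section~\ref{sec:tor}. Parts (1)--(3) of the theorem are proved in Section~\ref{sec:BB}, and parts (4) and (5) in Section~\ref{sec:C}.

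\subsection*{Convention}
We fix a field $\kk$ and an integer $d\geq1$. Dg algebras are over $\kk$, modules are right modules, and $\partial$ denotes the differential. Subcategories are full and closed under isomorphisms, and ``triangle'' means distinguished triangle. An object $Z$ lies in $\X*\Y$ when some triangle $X\to Z\to Y\to X[1]$ has $X\in\X$ and $Y\in\Y$. We write $\Dfd(\Lambda)$ for the subcategory of $D(\Lambda)$ of objects with finite-dimensional total cohomology.

%==================================================%
\section{Preliminaries}\label{sec:pre}
%==================================================%

\subsection{Dg algebras and derived categories}\label{subsec:facts}

We quote the following standard facts about a dg algebra $\Lambda$. They are also reviewed in \cite[Section~2]{XYZ}.

\begin{enumerate}
\item[(F1)] (\cite{Ke1,Ke2}) The category $D(\Lambda)$ is the localization of the category of dg $\Lambda$-modules at the quasi-isomorphisms. For a dg $\Lambda$-$\Lambda'$-bimodule $T$, the functor $-\Lotimes_\Lambda T$ is left adjoint to $\RHom_{\Lambda'}(T,-)$. For a homomorphism $f\colon\Lambda\to\Lambda'$, the restriction functor $f_*\colon D(\Lambda')\to D(\Lambda)$ has left adjoint $f^*=-\Lotimes_\Lambda\Lambda'$, and $f_*$ is an equivalence if and only if $f$ is a quasi-isomorphism.

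\item[(F2)] (\cite[Lemmas~6.1 and~6.2]{Ke1}) Let $P$ be a $K$-projective dg $\Lambda$-module with $\thick P=\per\Lambda$, and let $\Lambda'\to\dgEnd_\Lambda(P)$ be a quasi-isomorphism of dg algebras. Then $\dgHom_\Lambda(P,-)\colon D(\Lambda)\to D(\Lambda')$ is a triangle equivalence. It is isomorphic to $-\Lotimes_\Lambda\dgHom_\Lambda(P,\Lambda)$.

\item[(F3)] (\cite[Lemma~2.2]{Am}) Let $\Lambda$ be non-positive. For a dg $\Lambda$-module $M$, the complex $\sigma^{\leq n}M$ is a dg submodule of $M$, and $\sigma^{\geq n}M=M/(M^{<n}+\partial M^{n-1})$ is a quotient dg module. These are the truncations of a $t$-structure on $D(\Lambda)$. The subcategory $D(\Lambda)^{\leq n}$ (resp.\ $D(\Lambda)^{\geq n}$) consists of the objects with no cohomology in degrees $>n$ (resp.\ $<n$).
\end{enumerate}

\subsection{Extended module categories}

We define $\dmod\Lambda$ for every non-positive dg algebra $\Lambda$ as in the introduction. It is closed under extensions in $D(\Lambda)$.

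\begin{proposition}\label{prop:trunc}
Let $\Gamma$ be a non-positive dg algebra, and let $p\colon\Gamma\to B=\sigma^{\geq-d+1}\Gamma$ be the projection.
\begin{enumerate}
\item Truncation defines a functor $\tau\colon D(\Gamma)\to D(B)$. The functors $\tau$ and $p_*$ restrict to mutually quasi-inverse equivalences between $\dmod\Gamma$ and $\dmod B$.
\item For $U,V\in\dmod B$ and $i\leq1$, the map
\[
p_*\colon\Hom_{D(B)}(U,V[i])\to\Hom_{D(\Gamma)}(p_*U,p_*V[i])
\]
is bijective.
\item A sequence $V\to W\to U\to V[1]$ with $U,V,W\in\dmod B$ is a triangle if and only if its image under $p_*$ is one.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The kernel of $p$ is spanned by the homogeneous elements $\gamma$ of degree $\leq-d$ and their differentials. For a dg $\Gamma$-module $M$, the components of $\tau M$ lie in degrees $[-d+1,0]$. Hence each such $\gamma$ annihilates $\tau M$. So does $\partial\gamma$, because $\partial(x\gamma)=(\partial x)\gamma\pm x\,\partial\gamma$. Thus $\tau$ is a functor from dg $\Gamma$-modules to dg $B$-modules. It preserves quasi-isomorphisms, so it passes to the derived categories.

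The composites $p_*\tau$ and $\tau p_*$ are the truncation functors $\sigma^{\geq-d+1}\sigma^{\leq0}$ of $D(\Gamma)$ and $D(B)$. On the extended module categories they are isomorphic to the identity, through the natural quasi-isomorphisms $M\leftarrow\sigma^{\leq0}M\to\tau M$.

(2) and (3) are formal consequences of (1); compare the treatment of realization functors in \cite[Section~3.1]{BBD}. For $i\leq0$, the object $V'=\sigma^{\leq0}(V[i])$ lies in $\dmod B$. The cone of $V'\to V[i]$ has cohomology in positive degrees only. So we may replace $V[i]$ by $V'$ on both sides, and (1) applies.

Next, every triangle
\begin{equation}\label{eq:lift}
p_*V\to p_*W\to p_*U\to p_*V[1]\qquad(U,V,W\in\dmod B)
\end{equation}
is the image of a triangle $V\to W\to U\to V[1]$. Indeed, lift its first morphism by (1), and complete the lift to a triangle $V\to W\to U'\to V[1]$. The image of this triangle is isomorphic to \eqref{eq:lift} by a morphism of the form $(1,1,u)$. Hence $U'\in\dmod B$, and $u$ lifts to an isomorphism by which we identify $U'$ with $U$.

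Since $\dmod\Gamma$ is closed under extensions, every morphism $p_*U\to p_*V[1]$ occurs in a triangle \eqref{eq:lift}. This gives surjectivity for $i=1$. For injectivity, let $V\xrightarrow{f}W\to U\xrightarrow{\delta}V[1]$ be a triangle with $p_*\delta=0$. Then $p_*f$ is a section. By (1), so is $f$, and hence $\delta=0$. Finally, if the image of the sequence in (3) is a triangle, then by (2) the triangle lifting it is the given sequence. The converse holds because $p_*$ is a triangle functor.
\end{proof}

%==================================================%
\section{An \texorpdfstring{$s$}{s}-torsion pair in the extended heart}\label{sec:tor}
%==================================================%

Let $\E$ be an extension-closed subcategory of a triangulated category. A pair $(\T,\F)$ of subcategories is an \emph{$s$-torsion pair} in $\E$ if $\E=\T*\F$ and $\Hom(\T,\F)=0=\Hom(\T,\F[-1])$; see \cite{AET}.

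From now on, $A$, $\PP$, $\Gamma$ and $B$ are as in the introduction. Since $\PP$ is silting, the inclusion $\Gamma\to\dgEnd_A(\PP)$ is a quasi-isomorphism. By (F2), we have a triangle equivalence
\[
\Phi_\PP=\dgHom_A(\PP,-)\colon D(A)\to D(\Gamma),\qquad H^i(\Phi_\PP M)=H^i_\PP(M),\qquad \Phi_\PP\PP\cong\Gamma.
\]
As $\thick\PP=\thick A$, the space $H^*(M)$ is finite-dimensional if and only if $H^*_\PP(M)$ is. Therefore $\Phi_\PP$ identifies $\E(\PP)$ with $\dmod\Gamma$, and $B$ is again a proper $d$-truncated non-positive dg algebra.

Since $\Hom_{D(A)}(A[r],M[i])=H^{i-r}(M)$, we have for $M\in D(A)$ and $i\in\mathbb Z$:
\begin{equation}\label{eq:est1}
H^j(M)=0\text{ for all }j\in[i-d,i]\quad\Longrightarrow\quad H^i_\PP(M)=0.
\end{equation}
This uses only that $\PP$ is $(d+1)$-term. The reverse estimate comes from the following special case of \cite[Lemma~3.7]{AMY}. For completeness, we include the usual argument by approximations.

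\begin{lemma}\label{lem:sym}
The object $A[d]$ lies in $\add\PP*\add\PP[1]*\cdots*\add\PP[d]$. Consequently, for $M\in D(A)$ and $j\in\mathbb Z$,
\begin{equation}\label{eq:est2}
H^i_\PP(M)=0\text{ for all }i\in[j,j+d]\quad\Longrightarrow\quad H^j(M)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\U$ consist of the objects $Y\in\Dfd(A)$ with $H^i_\PP(Y)=0$ for $i>0$. For $Y\in\U$ we have $\Phi_\PP Y\in D(\Gamma)^{\leq0}$, while $\Phi_\PP\sigma^{\geq1}Y\in D(\Gamma)^{\geq1}$ by \eqref{eq:est1}. So the morphism $Y\to\sigma^{\geq1}Y$ is zero, and $H^1(Y)=0$.

By \eqref{eq:est1}, $X_0=A[d]$ lies in $\U$. For $0\leq r\leq d$, choose successively triangles
\[
X_{r+1}\to P_r\to X_r\to X_{r+1}[1]
\]
with $P_r\in\add\PP$ and with $H^0_\PP(P_r)\to H^0_\PP(X_r)$ surjective. This is possible because $H^0_\PP(X_r)$ is finite-dimensional. The long exact sequence shows that $X_{r+1}\in\U$. For $Y=X_{d+1}$, dimension shifting gives
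\[
\Hom(X_d,Y[1])\cong\Hom(X_{d-1},Y[2])\cong\cdots\cong\Hom(X_0,Y[d+1])=H^1(Y)=0.
\]
So the last triangle splits, and $X_d\in\add\PP$. The other triangles now give the first assertion. The second follows since $H^j(M)=\Hom(A[d],M[j+d])$.
\end{proof}

The next statement is an instance of Happel-Reiten-Smal{\o} tilting for extended hearts \cite[Theorem~1.12]{Z}. Here it follows directly from the two estimates.

\begin{proposition}\label{prop:pair}
We have
\[
\F(\PP)[d]=\E(\PP)\cap D(A)^{\leq-d}\quad\text{and}\quad\T(\PP)=\E(\PP)\cap D(A)^{\geq-d+1},
\]
and $(\F(\PP)[d],\T(\PP))$ is an $s$-torsion pair in $\E(\PP)$.
\end{proposition}

\begin{proof}
By \eqref{eq:est2}, objects of $\E(\PP)$ have cohomology in degrees $[-2d+1,0]$. So the two intersections lie in $(\dmod A)[d]$ and $\dmod A$, respectively. For $M\in\dmod A$, \eqref{eq:est1} shows that $H^*_\PP(M)$ lies in degrees $[-d+1,d]$. Hence $M[d]\in\E(\PP)$ means $M\in\F(\PP)$, and $M\in\E(\PP)$ means $M\in\T(\PP)$. This proves the equalities, and the required $\Hom$ spaces vanish by (F3).

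Let $M\in\E(\PP)$, and put $M'=\sigma^{\leq-d}M$ and $M''=\sigma^{\geq-d+1}M$. By \eqref{eq:est1}, $H^i_\PP(M')=0$ for $i>0$ and $H^i_\PP(M'')=0$ for $i\leq-d$. The triangle $M'\to M\to M''\to M'[1]$ then shows that $H^i_\PP(M')=0$ for $i\leq-d$ and $H^i_\PP(M'')=0$ for $i>0$. Thus $M',M''\in\E(\PP)$, so $M\in\F(\PP)[d]*\T(\PP)$.
\end{proof}

%==================================================%
\section{The Brenner-Butler equivalences}\label{sec:BB}
%==================================================%

Let $p\colon\Gamma\to B$ be the projection. By Proposition~\ref{prop:trunc}(1), the functor $\Theta_\PP=\tau\Phi_\PP$ takes $\E(\PP)$ to $\dmod B$, and there is a natural isomorphism
\begin{equation}\label{eq:Theta}
p_*\Theta_\PP M\cong\Phi_\PP M\qquad(M\in\E(\PP)).
\end{equation}
For $d=1$, this is the functor $\Hom_{D(A)}(\PP,-)$ used in \cite{BZ}.

\begin{theorem}\label{thm:heart}
The functor $\Theta_\PP\colon\E(\PP)\to\dmod B$ is an equivalence with the properties stated in Theorem~\ref{thm:main}(1).
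\end{theorem}

\begin{proof}
It is the composite of the equivalences $\Phi_\PP\colon\E(\PP)\to\dmod\Gamma$ and $\tau\colon\dmod\Gamma\to\dmod B$. For $i\leq1$, \eqref{eq:Theta} and Proposition~\ref{prop:trunc}(2) give natural isomorphisms
\[
\Hom_{D(A)}(M,N[i])\cong\Hom_{D(\Gamma)}(\Phi_\PP M,(\Phi_\PP N)[i])\cong\Hom_{D(B)}(\Theta_\PP M,(\Theta_\PP N)[i]),
\]
whose composite for $i=0$ is the map given by $\Theta_\PP$. The first matches triangles because $\Phi_\PP$ is a triangle equivalence, and the second does so by Proposition~\ref{prop:trunc}(3).
\end{proof}

\begin{corollary}\label{cor:BB}
In $\dmod B$, the subcategories $\X(\PP)$ and $\Y(\PP)$ form an $s$-torsion pair. The functors $\Theta_\PP\colon\T(\PP)\to\Y(\PP)$ and $\Theta_\PP(-[d])\colon\F(\PP)\to\X(\PP)$ are equivalences.
\end{corollary}

\begin{proof}
Transport the pair in Proposition~\ref{prop:pair} by Theorem~\ref{thm:heart}.
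\end{proof}

We regard $\QQ=\dgHom_A(\PP,A[d])\Lotimes_\Gamma B$ as an object of the derived category of dg $A$-$B$-bimodules. The first isomorphism below is a form of \cite[Lemma~4.5]{LZ}; see also \cite[Section~2]{XYZ}.

\begin{lemma}\label{lem:adj}
There is an isomorphism of functors $\Phi_\PP^{-1}p_*\cong\RHom_B(\QQ,-)[d]$ from $D(B)$ to $D(A)$. In particular, there is a natural isomorphism
\begin{equation}\label{eq:inverse}
\RHom_B(\QQ,\Theta_\PP M)\cong M[-d]\qquad(M\in\E(\PP)).
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $p^*\Phi_\PP\cong-\Lotimes_A\QQ[-d]$. Passing to right adjoints gives the first assertion. The second follows from \eqref{eq:Theta}.
\end{proof}

The definitions of $H^i_\QQ$, $\T(\QQ)$ and $\F(\QQ)$ make sense for any object $\QQ$ of $D(B)$, so we may use them before proving that $\QQ$ is silting.

\begin{theorem}\label{thm:Q}
We have $\T(\QQ)=\X(\PP)$ and $\F(\QQ)=\Y(\PP)$, and $\QQ$ is a $(d+1)$-term silting object in $\per B$.
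\end{theorem}

\begin{proof}
By \eqref{eq:inverse}, $H^i_\QQ(\Theta_\PP M)\cong H^{i-d}(M)$ for $M\in\E(\PP)$. So $\Theta_\PP M$ lies in $\T(\QQ)$ exactly when $M\in D(A)^{\leq-d}$, and in $\F(\QQ)$ exactly when $M\in D(A)^{\geq-d+1}$. Since $\Theta_\PP$ is dense, Proposition~\ref{prop:pair} gives the two equalities. By Corollary~\ref{cor:BB}, $(\T(\QQ),\F(\QQ))$ is therefore an $s$-torsion pair.

The triangle functor $p^*\Phi_\PP$ sends $\PP$ to $B$ and $A[d]$ to $\QQ$. Hence $\QQ$ is $(d+1)$-term by Lemma~\ref{lem:sym}, and $B\in\thick\QQ$ because $\PP\in\thick A$.

It remains to show that $H^i_\QQ(\QQ)=0$ for $i>0$. As in \cite[Lemma~2.10]{WZ}, we treat the two truncations of $\QQ$ separately. For $\sigma^{\leq-d}\QQ$, the functors $H^i_\QQ$ with $i>0$ vanish by \eqref{eq:est1}, applied to $B$ and $\QQ$. The object $Q'=\sigma^{\geq-d+1}\QQ$ lies in $\dmod B$, so there is a triangle
\[
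T\to Q'\to F\to T[1]\qquad\text{with }T\in\T(\QQ),\ F\in\F(\QQ).
\]
Now $\Hom_{D(B)}(Q',F)\cong\Hom_{D(B)}(\QQ,F)=0$ by the definition of $\F(\QQ)$. Thus $Q'$ is a direct summand of $T$, and $H^i_\QQ(Q')=0$ for $i>0$ as well.
\end{proof}

\begin{remark}
In \cite[Theorem~4.2]{LZ}, the equivalence in (1) is $\sigma^{\leq0}\RHom_A(B\Lotimes_\Gamma\PP,-)$, and its quasi-inverse is $p_*(-)\Lotimes_\Gamma\PP\cong\Phi_\PP^{-1}p_*$. By \eqref{eq:Theta}, our $\Theta_\PP$ has the same quasi-inverse. So the two equivalences are isomorphic, and $\X(\PP)$ and $\Y(\PP)$ are the same subcategories as in \cite{LZ}.
\end{remark}

%==================================================%
\section{The second endomorphism algebra}\label{sec:C}
%==================================================%

Represent $\QQ$ by a $K$-projective dg $A$-$B$-bimodule. Since $\kk$ is a field, it is also $K$-projective over $B$. By Theorem~\ref{thm:Q}, everything proved for $(A,\PP)$ applies to $(B,\QQ)$. Put
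\[
\Delta=\sigma^{\leq0}\dgEnd_B(\QQ),\qquad C=\sigma^{\geq-d+1}\Delta,
\]
and let $q\colon\Delta\to C$ be the projection. We have equivalences $\Phi_\QQ\colon D(B)\to D(\Delta)$ and $\Theta_\QQ\colon\E(\QQ)\to\dmod C$.

As $A$ is non-positive, its left action on $\QQ$ defines a homomorphism $\alpha\colon A\to\Delta$. Let $\vartheta=q\alpha$. The action of $A$ on $\dgHom_B(\QQ,N)$ is the restriction of the action of $\Delta$, that is, $\RHom_B(\QQ,-)=\alpha_*\Phi_\QQ$. So Lemma~\ref{lem:adj} becomes
\begin{equation}\label{eq:key}
p_*\;\cong\;\Phi_\PP\circ\alpha_*\circ\Phi_\QQ\circ[d].
\end{equation}
Every functor on the right other than $\alpha_*$ is an equivalence.

\begin{theorem}\label{thm:qis}
The homomorphism $\vartheta\colon A\to C$ is a quasi-isomorphism if and only if $\Hom_{D(A)}(\PP,\PP[i])=0$ for all $i\leq-d$.
\end{theorem}

\begin{proof}
The condition says that $H^{\leq-d}(\Gamma)=0$, that is, that $p$ is a quasi-isomorphism. By \eqref{eq:key} and (F1), this holds if and only if $\alpha$ is a quasi-isomorphism. In that case $H^{\leq-d}(\Delta)\cong H^{\leq-d}(A)=0$. So $q$ is a quasi-isomorphism, and so is $\vartheta$.

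Conversely, let $\vartheta$ be a quasi-isomorphism. As in \cite[Theorem~5.2]{LZ}, we use only that $\vartheta_*=\alpha_*q_*$ is dense. Then $\alpha_*$ is dense, and by \eqref{eq:key} so is $p_*$. Hence $\Gamma\cong p_*N$ for some $N\in D(B)$. The algebra $H^*(\Gamma)$ acts on $H^*(p_*N)$ through $H^*(B)$, in which $H^{\leq-d}(\Gamma)$ maps to zero. So $H^{\leq-d}(\Gamma)$ annihilates the regular module $H^*(\Gamma)$, and is therefore zero.
\end{proof}

\begin{theorem}\label{thm:res}
The functor $\vartheta_*$ gives equivalences $\X(\QQ)\to\T(\PP)$ and $\Y(\QQ)\to\F(\PP)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Q} and Corollary~\ref{cor:BB}, applied to both $\PP$ and $\QQ$, we have equivalences
\[
\T(\PP)\xrightarrow{\Theta_\PP}\F(\QQ)\xrightarrow{\Theta_\QQ(-[d])}\X(\QQ)
\quad\text{and}\quad
\F(\PP)\xrightarrow{\Theta_\PP(-[d])}\T(\QQ)\xrightarrow{\Theta_\QQ}\Y(\QQ).
\]
For $N\in\E(\QQ)$, the isomorphism \eqref{eq:Theta} for $\QQ$ gives
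\[
\vartheta_*\Theta_\QQ N=\alpha_*q_*\Theta_\QQ N\cong\alpha_*\Phi_\QQ N=\RHom_B(\QQ,N).
\]
By \eqref{eq:inverse}, each of the two composite equivalences, followed by $\vartheta_*$, is thus isomorphic to the identity. So $\vartheta_*$ restricts to a quasi-inverse of each.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The hypothesis that $A$ is $d$-truncated was used only in the first paragraph of the proof of Theorem~\ref{thm:qis}, to pass from $\alpha$ to $\vartheta$. Parts (1), (2), (3) and (5) of Theorem~\ref{thm:main} therefore hold for every proper non-positive dg algebra $A$.
\end{remark}

\end{document}
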